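\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\Cov}{\mathop{\rm Cov}\nolimits}

\begin{document}
\begin{center}{\large\bf Gaussian fluctuations of the empirical spacing distribution\\
in the circular random matrix ensembles for every $\beta$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\small
\begin{quote}
The circular $\beta$ ensemble interpolates between the three classical symmetry classes of random matrix theory. We show for every $\beta>0$ that the empirical distribution of $n$ consecutive spacings differs from the bulk spacing distribution by $n^{-1/2}$ times an asymptotically Gaussian process, uniformly on the half line. This extends a theorem of Soshnikov from the integrable cases to all $\beta$, and gives the exact order of the Katz--Sarnak discrepancy. Central limit theorems are also obtained for general local functions of the spacings and for pair statistics on the microscopic scale.
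\end{quote}
\vspace{3mm}

A spectrum is most often tested against random matrix theory by comparing the bar graph of its spacings with a theoretical curve. The curve depends on the exponent $\beta$ of the level repulsion. The values $\beta=1,2,4$ belong to the three symmetry classes, and every $\beta>0$ is realized by the circular $\beta$ ensemble. To judge such a comparison one must know how large the deviations in a finite sample should be. The classical answer of Kolmogorov and Donsker assumes independent data, which spacings are not. In this work the corresponding limit theorem for spacings is proved for every $\beta>0$.

To fix notation, place $N$ levels on a circle of circumference $N$. Label them in increasing order, starting from one chosen uniformly at random, so that $x_{j+N}=x_j+N$, and put $s_j=x_{j+1}-x_j$. The circular $\beta$ ensemble has density proportional to $e^{-H}$, where
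\begin{equation}\label{H}
H=-\beta\sum_{0\le j<k<N}\log d(x_k-x_j),\qquad d(r)=\frac N\pi\Big|\sin\frac{\pi r}N\Big|.
\end{equation}
Averages are written $\av{\cdot}$. The sequence $(s_j)$ is stationary and $\av{s_j}=1$. As $N\to\infty$ the levels converge in law to a simple point process, Sine$_\beta$ \cite{KS,VV}. Let $E_N(s)$ be the probability that a given arc of length $s$ is empty, let $P_N(s)=\Pr(s_0>s)$, and let $p_N$ be the density of $s_0$. Then $P_N=-E_N'$ and $p_N=-P_N'$. The limits as $N\to\infty$ are denoted $E$, $P$, $p$.

For $\beta=2$ Jimbo et al.\ \cite{JMMS} expressed $E$ as the exponential of the integral of a Painlev\'e transcendent. Forrester and Witte \cite{FW} showed for $\beta=1,2$ that the derivative of $E$ is again an expression of this kind. Thus $P=e^{-b}$ with $b$ explicit, and $p$ has the form $a(s)e^{-b(s)}$ of the Wigner surmise.

The deviations from these curves were studied by Katz and Sarnak \cite{KaS}. For the classical compact groups, where $\beta=2$, they bounded the mean Kolmogorov distance between the empirical and limiting distributions, which they call the discrepancy, by $N^{-1/6+\epsilon}$. Soshnikov \cite{So} proved Gaussian fluctuations on the scale $N^{-1/2}$ for these groups and for $\beta=1$, using the explicit correlation functions. For general $\beta$ this has, to our knowledge, remained open. So has the related problem for pair statistics. These are known to be Gaussian on the microscopic scale for $\beta=2$ \cite{ASS}, but for general $\beta$ only on mesoscopic scales of at least $N^{1/3+\epsilon}$ mean spacings \cite{AS}. The total energy, which is accessible through the partition function, is known to be Gaussian for all $\beta$ \cite{BMSS}. Correlations in Sine$_\beta$ are now known to decay polynomially \cite{DM}. However the truncated two-point function decays only like $r^{-4/\beta}$ for $\beta>2$ \cite{As}, so for $\beta\ge4$ it is not even absolutely integrable.

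We will avoid correlation functions altogether. A point of resemblance with \cite{FW} is that the derivative of a gap probability with respect to an end point is an object of the same kind, so that nothing is lost by differentiating. In \cite{FW} this comes from a transformation of Painlev\'e transcendents. Here it comes from changes of variables in the averages themselves, and it appears three times, in (\ref{key}), (\ref{wig}) and (\ref{fp}) below.

In the statements that follow $\beta>0$ is fixed, $n\to\infty$, and $N=N(n)\ge n$ is arbitrary. The limits do not depend on the choice of $N(n)$. The case $N=n$ is the whole spectrum. The case $N=\infty$, meaning Sine$_\beta$ seen from a typical level, is also allowed.

Let $F$ be a bounded function on $(0,\infty)^m$ which is Lipschitz in the logarithms of its arguments. An example is the much used ratio $\min(s_0,s_1)/\max(s_0,s_1)$. Put $S_n=\sum_{j=0}^{n-1}F(s_j,\dots,s_{j+m-1})$. Then there is a number $v(F)\ge0$ such that
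\begin{equation}\label{r1}
\frac{\Var S_n}{n}\to v(F),\qquad \frac{S_n-\av{S_n}}{\sqrt n}\ \Longrightarrow\ \mathcal N(0,v(F)).
\end{equation}
For the empirical distribution we have
\begin{equation}\label{r2}
\zeta_n(s):=\sqrt n\,\Big(\frac1n\#\{0\le j<n:\ s_j>s\}-P(s)\Big)\ \Longrightarrow\ \zeta(s),
\end{equation}
weakly with respect to the supremum norm on $[0,\infty)$. Here $\zeta$ is a continuous centred Gaussian process which vanishes at $0$ and $\infty$ and has positive variance at every $s>0$. The discrepancy $D_n=n^{-1/2}\sup_s|\zeta_n(s)|$ satisfies
\begin{equation}\label{r3}
\sqrt n\,D_n\Longrightarrow\sup_s|\zeta(s)|,\qquad
\sqrt n\,\av{D_n}\to\av{\sup_s|\zeta(s)|}\in(0,\infty).
\end{equation}
Finally, if $f$ is Lipschitz on $[0,\infty)$ with bounded support, then (\ref{r1}) holds also, with $n=N$, for the pair statistic
\begin{equation}\label{r4}
\sum_{j=0}^{N-1}\sum_{k\ge1}f(x_{j+k}-x_j).
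\end{equation}

These are our main results, and we now derive them. The plan for (\ref{r1}) is to subtract from $F$ its average over a block of levels, the other levels being held fixed. The differences are conditionally centred, and their sum is Gaussian by an argument of Jensen and K\"unsch \cite{JK} (see also \cite{CJ}). The new step is to show that the subtracted terms have negligible variance, once the length of the block is averaged over many scales. We then pass to indicator functions, and last replace $P_N$ by $P$.

Throughout, $N$ is large. The positive constants $C,c$ may depend on $\beta$, on $F$ and on the order $q$ of a norm $\|Y\|_q=\av{|Y|^q}^{1/q}$, but not on $n$ or $N$. If $Y$ is a function of the spacings, $Y_j$ is the result of increasing all labels by $j$. Distances $|j-k|$ between labels are taken modulo $N$. We write $d_{jk}=d(x_j-x_k)$ and $\kappa=d'/d$. Then $\kappa'=-d^{-2}$ and $|\kappa|\le1/d$. Also $d$ is concave on $[0,N]$, and $d(r)$ lies between $2/\pi$ and $1$ times the distance from $r$ to $N\mathbb Z$.

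We begin with some consequences of convexity, a tool applied to such gases in \cite{BEY,Bo,Jo}. For a displacement $y=(y_j)$ of the levels, with $y_{j+N}=y_j$, the Hessian form of $H$ is
$$
\mathcal E(y)=\beta\sum_{0\le j<k<N}u_{jk}^2,\qquad u_{jk}=\frac{|y_j-y_k|}{d_{jk}},\quad u_{jj}=0 .
$$
The Brascamp--Lieb inequality \cite{BL} states that $\Var Y\le\av{\nabla Y\cdot(H'')^{-1}\nabla Y}$ for any probability density proportional to $e^{-H}$ on an open convex set, with $H''>0$. For a bounded, locally Lipschitz function $Y$ of the spacings this gives
\begin{equation}\label{BL}
\|Y-\av Y\|_q\le C\|\Gamma(Y)^{1/2}\|_q,\qquad
\Gamma(Y):=\sup_y\frac{(y\cdot\nabla Y)^2}{\mathcal E(y)}\le\frac1\beta\sum_j\Big(s_j\frac{\partial Y}{\partial s_j}\Big)^2 .
\end{equation}
The case $q=2$ is the inequality itself. The cases $q=4,8,\dots$ follow inductively on applying it to $|Y-\av Y|^{q/2}$. The bound on $\Gamma$ comes from keeping only neighbouring pairs in $\mathcal E$.

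By Pr\'ekopa's theorem (see \cite{BL}), linear functions of the spacings have log-concave laws. Since $\av{s_0}=1$, it follows that $\Pr(s_0<s)\le Cs$ and $\Pr(s_0>s)\le Ce^{-cs}$. Then (\ref{BL}) gives $\Var(x_k-x_0)\le Ck$. A log-concave variable has exponential tails on the scale of its standard deviation, so for $1\le k\le N$
\begin{equation}\label{rig}
\|x_k-x_0-k\|_q\le C\sqrt k,\qquad \Pr\big(|x_k-x_0-k|>t\big)\le Ce^{-ct/\sqrt k}.
\end{equation}

The joint law of any fixed number $m$ of consecutive spacings converges as $N\to\infty$. Indeed it is tight in $(0,\infty)^m$. Moreover, if $Y$ is continuous with compact support in that set, and $\chi$ is continuous with compact support and integral one, then $\av Y=\av{\sum_{j\in\mathbb Z}\chi(x_j)Y_j}$. The sum is a bounded functional of the point process, continuous at simple configurations, so the convergence to Sine$_\beta$ applies.

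Next we introduce the conditional averages. Let $L\ge2$ and $N\ge10L^2$. Denote by $\av\cdot_L$, $\Var_L$, $\Cov_L$ the average, variance and covariance over $x_1,\dots,x_{L-1}$ with all other levels fixed, and by $\av\cdot_{j,L}$ the average over $x_{j+1},\dots,x_{j+L-1}$. Put $\ell=x_L-x_0$. For $x_0<x<x_L$ define
$$
h(x)=\sum_{k\ {\rm fixed}}\kappa(x-x_k),\qquad W(x)=\sum_{k\ {\rm fixed}}d(x-x_k)^{-2},\qquad V=\sup_x\frac{|h(x)|}{W(x)^{1/2}},
$$
where $-N/2<k\le N/2$. We claim that, with $C$ independent of $L$,
\begin{equation}\label{V}
\|V\|_q\le C\sqrt L .
\end{equation}
The terms with $|k|\le4L$ contribute at most $(8L+1)^{1/2}$ to $V$, by the Cauchy--Schwarz inequality. From each remaining term we may subtract $\kappa(-k)$, since these numbers sum to zero. By (\ref{rig}), outside an event of probability $Ce^{-c\sqrt{|k|}}$ we have $\ell\le|k|/2$ and $|x_k-x_0-k|\le|k|/4$. Then for all $x$
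\begin{equation}\label{far}
d(x-x_k)\ge c|k|,\qquad |\kappa(x-x_k)-\kappa(-k)|\le Ck^{-2}\big(\ell+|x_k-x_0-k|\big).
\end{equation}
On the exceptional event we use $|\kappa(x-x_k)|\le W(x)^{1/2}$ and $|\kappa(-k)|\le1$. Finally $W^{-1/2}\le(x_{2L}-x_0)/\sqrt L$, whose norms are at most $C\sqrt L$. Summing over $|k|>4L$ proves (\ref{V}).

Call a function $Y$ of the spacings, possibly depending on $N$, \emph{quasi-local} if it is bounded uniformly in $N$ and has the following property. For each $\epsilon>0$ there is a bounded continuous function $Y'$ of finitely many spacings, independent of $N$, with $\limsup_N\|Y-Y'\|_1<\epsilon$. By tightness $Y'$ may be taken smooth and compactly supported. So (\ref{BL}) shows that for quasi-local $Y$
\begin{equation}\label{lln}
\frac1n\sum_{j=0}^{n-1}Y_j\ \to\ \lim_{N\to\infty}\av Y\qquad\mbox{in }L^1 .
\end{equation}
Sums and products of quasi-local functions are quasi-local, and so is $\av Y_L$. To see the latter, discard from the conditional density the levels with $|k|>J$, and replace $d(r)$ by $|r|$. By (\ref{far}) this changes the logarithm of the density by a function whose oscillation tends to zero in probability, as $N\to\infty$ and then $J\to\infty$. The average of $Y'$ under the modified density is a continuous function of finitely many spacings, as required.

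The modified density is positive, and $L$ is arbitrary. Hence the limiting law of $m$ consecutive spacings charges every open subset of $(0,\infty)^m$. Being log-concave, it has a density. When log-concave densities converge weakly to a density, they converge in total variation and locally uniformly in the interior of its support, and they have a common exponential bound \cite{CS}. In particular
\begin{equation}\label{dens}
p_N(s)\le Ce^{-cs},\qquad \sup_s\, s\,|p_N(s)-p(s)|\to0 .
\end{equation}
By the convergence in total variation, the case $N=\infty$ of our results follows from the case of a sufficiently rapidly growing $N(n)$. So we take $N$ finite.

We come to the first differentiation formula. Let $\Phi$ be a function of $s_0,\dots,s_{L-1}$, of the same type as $F$. In $\av\Phi_L$ use the integration variables $t_i=(x_i-x_0)/\ell$, whose range does not depend on the end points. A displacement $y$ of the fixed levels then moves all the levels by $\hat y$, where $\hat y_k=y_k$ for fixed $k$ and $\hat y_i=(1-t_i)y_0+t_iy_L$ for $0<i<L$. Therefore, almost everywhere,
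\begin{equation}\label{key}
y\cdot\nabla\av\Phi_L=\lambda\Big\langle\sum_js_j\frac{\partial\Phi}{\partial s_j}\Big\rangle_L-\Cov_L(\Phi,\Psi),\qquad
\lambda=\frac{y_L-y_0}{\ell},\quad \Psi=\hat y\cdot\nabla H .
\end{equation}
Differentiation under the integral is allowed because $\Psi$ is bounded in the $t_i$, locally uniformly in the fixed levels. Note that $|\lambda|=u_{0L}\,d(\ell)/\ell\le u_{0L}$.

To estimate the last term in (\ref{key}), put $Q_e=\sum_ku_{ek}^2$, and let $Q^L_e$ be the part of this sum with $\sqrt L\le|k-e|\le L^2$. We will show that
\begin{equation}\label{psi}
\Var_L\Psi\le CL\Big(U^Lu_{0L}^2+Q^L_0+Q^L_L+\rho^L(Q_0+Q_L)\Big).
\end{equation}
Here $U^L\ge1$ and $0\le\rho^L\le2$ are functions of the fixed levels, not depending on $y$, which satisfy
\begin{equation}\label{Urho}
\|U^L\|_q\le CL,\qquad \av{\rho^L}\le CL^{-1/4},
\end{equation}
and the constants do not depend on $L$.

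The Hessian of $H$ in $x_1,\dots,x_{L-1}$ is bounded below by the diagonal matrix with entries $\beta W_i$, where $W_i=W(x_i)$. So the Brascamp--Lieb inequality gives $\Var_L\Psi\le\beta^{-1}\sum_i\av{(\partial_i\Psi)^2/W_i}_L$, where
$$
\frac1\beta\,\partial_i\Psi=\lambda\sum_{0<k<L,\ k\ne i}\Big(\frac{x_i-x_k}{d_{ik}^2}-\kappa(x_i-x_k)\Big)-\lambda h(x_i)+\sum_{k\ {\rm fixed}}\frac{\hat y_i-y_k}{d_{ik}^2}.
$$
We bound the three terms after division by $W_i^{1/2}$. In the first, with $r=|x_i-x_k|\le\ell$, the summand is at most $Cr/(N-r)^2$ in modulus, while $W_i^{-1/2}\le N-r$. So this term gives at most $CLu_{0L}d(\ell)/(N-\ell)\le Cu_{0L}L\ell/N$. The second gives at most $u_{0L}V$. We accordingly set $U^L=1+(V+L\ell/N)^2$, and the first bound in (\ref{Urho}) follows from (\ref{V}).

For the third term note that $|\hat y_i-y_k|\le(1-t_i)d_{0k}u_{0k}+t_id_{Lk}u_{Lk}$, while by concavity $d_{ik}\ge(1-t_i)d_{0k}+t_id_{Lk}$. So this term gives at most
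$$
\sum_{e=0,L}\ \sum_{k\ {\rm fixed}}u_{ek}\,z^e_{ik},\qquad z^e_{ik}=\frac{\min(1,d_{ek}/d_{ik})}{d_{ik}W_i^{1/2}},\qquad\mbox{where }\ \sum_k(z^e_{ik})^2\le1 .
$$
Let $\rho^e_i$ be the sum of the $(z^e_{ik})^2$ over the fixed $k$ with $|k-e|<\sqrt L$ or $|k-e|>L^2$. Apply the Cauchy--Schwarz inequality separately to these $k$ and to the others. This gives (\ref{psi}) with $\rho^L=L^{-1}\sum_{i,e}\av{\rho^e_i}_L$.

It remains to bound $\av{\rho^L}$, and we may suppose $L$ large. By (\ref{rig}), with probability at least $1-C/L$ we have $|x_{e+k}-x_e-k|\le|k|/4$ for $e=0,L$ and all $\sqrt L\le|k|\le N/2$. Suppose this holds and $L^{3/4}\le i\le L-L^{3/4}$. Then $d_{ek}/d_{ik}\le CL^{-1/4}$ when $|k-e|<\sqrt L$. Also the sum of $d_{ik}^{-2}$ over $|k-e|>L^2$ is at most $CL^{-2}$, while $W_i\ge c/L$. Hence $\rho^e_i\le CL^{-1/2}$. In all other cases we use $\rho_i^e\le1$, and (\ref{Urho}) follows.

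We can now show that the conditional averages contribute negligibly to $S_n$. For $L\ge2m+1$ let $\Phi^L$ be the arithmetic mean of $F_0,\dots,F_{L-m}$, and let $M^L=\av{\Phi^L}_L$. The conditional version of (\ref{BL}), with neighbouring pairs only, gives $\Var_L\Phi^L\le C/L$. So by (\ref{key}) and (\ref{psi})
\begin{equation}\label{gradM}
|y\cdot\nabla M^L|\le C\Big(u_{0L}(U^L)^{1/2}+(Q_0^L+Q_L^L)^{1/2}+\big(\rho^L(Q_0+Q_L)\big)^{1/2}\Big).
\end{equation}
For a single $L$ this bound is just too weak. The gain comes from the fact that very different values of $L$ draw on different terms of $\mathcal E$. Put
$$
R=\sum_{j=0}^{n-1}\sum_{L=L_0}^{L_1}\omega_LM^L_j,\qquad \omega_L=\frac1{ZL\log L},\qquad Z=\sum_{L=L_0}^{L_1}\frac1{L\log L}.
$$
A pair of labels at distance $k$ enters $Q^L_e$ only when $\sqrt k\le L\le k^2$, and the total weight of these $L$ is at most $C/Z$. Hence
$$
\sum_{j,L}u_{j,j+L}^2\le C\mathcal E,\qquad
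\sum_{j,L}\omega_L(Q^L_j+Q^L_{j+L})\le\frac{C\mathcal E}Z,\qquad
\sum_{j,L}\omega_L(Q_j+Q_{j+L})\le C\mathcal E .
$$
Summing the translates of (\ref{gradM}) and using the Cauchy--Schwarz inequality in $(j,L)$, we obtain
$$
\Gamma(R)\le C\Big(\sum_{j,L}\omega_L^2U^L_j+\frac nZ+\sum_{j,L}\omega_L\rho^L_j\Big).
$$
Since $L\omega_L\le1/Z$, it follows from (\ref{BL}) and (\ref{Urho}) that
\begin{equation}\label{small}
\Var R\le Cn\big(Z^{-1}+L_0^{-1/4}\big),
\end{equation}
with $C$ independent of $L_0$ and $L_1$. The series defining $Z$ diverges. So the bracket can be made as small as we please, by choosing first $L_0$ and then $L_1$.

Now fix $L_0$ and $L_1$, and allow constants to depend on them. Put $X=\sum_L\omega_L(\Phi^L-M^L)$ and $T=\sum_{j=0}^{n-1}X_j$. Then $S_n=T+R+O(1)$. The function $X$ is quasi-local, and $\av X_{L_1}=0$. Furthermore
\begin{equation}\label{infl}
\|X_j-\av{X_j}_{L_1}\|_q\le C(1+|j|)^{-2}.
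\end{equation}
To prove this let $|j|>4L_1$. By (\ref{rig}), outside an event of probability $Ce^{-c\sqrt{|j|}}$ the arcs $[x_0,x_{L_1}]$ and $[x_j,x_{j+L_1}]$ are at least $|j|/2$ apart. Moving $x_1,\dots,x_{L_1-1}$ leaves $\Phi^L_j$ unchanged. Since $\kappa'=-d^{-2}$, it changes the logarithm of the density defining $M^L_j$ by a function whose oscillation is at most $Cj^{-2}$ times the product of the lengths of the two arcs. As $\Phi^L$ is bounded, $M_j^L$ changes by at most a constant multiple of the same amount. This gives (\ref{infl}). Note that the only property of $F$ used here is boundedness.

Let $\Delta_j=T-\av T_{j,L_1}$, so that $\|\Delta_j\|_q\le C$ by (\ref{infl}). The variable $X_j$ is orthogonal to every function of $T-\Delta_j$. Hence Taylor's formula gives
$$
\frac d{d\theta}\av{e^{i\theta T/\sqrt n}}=-\theta\Big\langle e^{i\theta T/\sqrt n}\,\frac1n\sum_{j=0}^{n-1}X_j\Delta_j\Big\rangle+O(\theta^2n^{-1/2}),\qquad
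\av{T^2}=\sum_{j=0}^{n-1}\av{X_j\Delta_j}.
$$
In $\Delta_j$ keep only the contributions of the $X_k$ with $|k-j|\le J$. By (\ref{infl}) the error has norm $O(1/J)$. For all but $2J$ values of $j$, the truncated $X_j\Delta_j$ is the translate of one quasi-local function. So by (\ref{lln}), $n^{-1}\sum_jX_j\Delta_j$ converges in $L^1$ to a constant which does not depend on the choice of $N(n)$. Solving the differential equation shows that $T$ satisfies (\ref{r1}). By (\ref{small}), $(S_n-\av{S_n})/\sqrt n$ is approximated arbitrarily well in $L^2$ by such variables $T/\sqrt n$. This proves (\ref{r1}).

In (\ref{r4}) the terms with $k\le m$ form a statistic covered by (\ref{r1}). Let $Y$ be the sum of the other terms. A given spacing occurs in $k$ of the differences $x_{j+k}-x_j$. So for large $m$, (\ref{rig}) gives $\|s_j\partial Y/\partial s_j\|_2\le C\sum_{k>m}ke^{-c\sqrt k}$. By (\ref{BL}), $N^{-1}\Var Y$ tends to zero as $m\to\infty$, uniformly in $N$. The assertion about (\ref{r4}) follows.

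We turn to (\ref{r2}). Let $\alpha=\min(\beta,1)$, and let $q\ge4$ be a power of two. Let $f$ be piecewise continuous, with $|f|\le1$, and supported in an interval $I\subset[s,\infty)$ of length $\eta$, where $1/n\le\eta\le1$. We will show that
\begin{equation}\label{rough}
\Big\|\sum_{j=0}^{n-1}\big(f(s_j)-\av{f(s_0)}\big)\Big\|_q\le C\sqrt n\,\eta^{\alpha/64}e^{-cs},
\end{equation}
with constants independent of $f$. By approximation at fixed $N$ we may suppose $f$ smooth. We use the same decomposition as before, but with the single value $L=2$. Thus $M=\av{f(s_0)}_2$, $X=f(s_0)-M$, $R=\sum_{j<n}M_j$ and $T=\sum_{j<n}X_j$. The difficulty is that (\ref{key}) contains $f'$.

The conditional density $g$ of $t=s_0/\ell$ satisfies $g'/g=\beta\ell\,h(x_0+t\ell)$. Write $t_*=\min(t,1-t)$. Each term of $(t_*\ell)^2W(x_0+t\ell)$ is bounded, and is at most $C\ell^2/k^2$ when (\ref{far}) holds. Together with (\ref{V}) this shows that $|g'/g|\le K/t_*$. Here $K\ge1$ is a function of the fixed levels with $\|K\|_q\le C$ for every $q$.

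The function $g(t)t^{-\beta}$ is log-concave. Its logarithmic derivative is therefore at least $-CK$ on $(0,3/4]$. For $t\le1/2$, integrating $g$ over $[t,t+1/(4K)]$ then gives $g(t)t^{-\beta}\le CK^{1+\beta}$. The other end point is treated in the same way, so
\begin{equation}\label{g}
g(t)\le CK^{1+\beta}t_*^\beta,\qquad |g'(t)|\le CK^{2+\beta}t_*^{\beta-1}.
\end{equation}
We may thus integrate by parts, and obtain the second differentiation formula
\begin{equation}\label{wig}
\av{s_0f'(s_0)}_2=-\av{f(s_0)\,(1+tg'/g)}_2 .
\end{equation}
For a step function $f$ this writes the derivative of the conditional gap probability as an average over the gap event itself. It is the form $ae^{-b}$ for the conditional spacing density, and it removes $f'$ from (\ref{key}).

Put $\delta=\min(1,\eta/\ell)$. By (\ref{g}), each of $|M|$, $\Var_2f(s_0)$ and the modulus of (\ref{wig}) is at most $CK^{2+\beta}\delta^\alpha$. By (\ref{psi}), $\Var_2\Psi\le CU^L(Q_0+Q_2)$ with $L=2$. So (\ref{key}) gives $|y\cdot\nabla M|^2\le K'\delta^\alpha(Q_0+Q_2)$, where $K'$ again has all its moments bounded. Let $\nu$ be the number of $j<n$ with $s_j\in I$ or $s_j\le\sqrt\eta$. Then
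\begin{equation}\label{two}
\Gamma(R)+\sum_{j<n}X_j^2\le2\nu+C\sum_{j<n}K'_j\delta_j^\alpha
\le2\nu+C\Big(\sum_{j<n}K_j'^2\Big)^{1/2}(n\eta^\alpha+\nu)^{1/2}.
\end{equation}
Suppose first that $\eta\ge n^{-1/2}$. Bound $\nu$ above by a sum $\sum_{j<n}\chi(s_j)$, where $\chi$ has Lipschitz constant $\eta^{-1/2}$ and integral at most $C\sqrt\eta$. By (\ref{dens}) and (\ref{BL}),
$$
\|\nu\|_q\le Cn\sqrt\eta+C\sqrt{n/\eta}\le Cn\sqrt\eta .
$$
So all norms of (\ref{two}) are at most $Cn\eta^{\alpha/4}$, and (\ref{BL}) gives $\|R-\av R\|_q\le C\sqrt n\,\eta^{\alpha/8}$.

For $T$, the bound (\ref{infl}) with $L_1=2$ gives $\|\Delta_j\|_q\le C$, uniformly in $f$. By the orthogonality used before,
$$
\av{T^q}=\sum_{j<n}\big\langle X_j\big(T^{q-1}-(T-\Delta_j)^{q-1}\big)\big\rangle
\le C\sum_{j<n}\big\langle|X_j|\big(|\Delta_j|\,T^{q-2}+|\Delta_j|^{q-1}\big)\big\rangle .
$$
H\"older's inequality and (\ref{two}) now give
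$$
\|T\|_q\le C\Big\|\sum_{j<n}|X_j\Delta_j|\Big\|_{q/2}^{1/2}+C\Big(\sum_{j<n}\av{|X_j||\Delta_j|^{q-1}}\Big)^{1/q}
\le C\sqrt n\,\eta^{\alpha/16}+Cn^{1/q}.
$$
The second term is dominated by the first. For $1/n\le\eta\le1$ we enlarge $I$ to length $\sqrt\eta$, and conclude that the left side of (\ref{rough}) is at most $C\sqrt n\,\eta^{\alpha/32}$. On the other hand $X$ and $M$ vanish unless $\ell>s$, an event of probability at most $Ce^{-cs}$. Inserting its indicator in the same estimates bounds the left side by $C\sqrt n\,e^{-cs}$. The geometric mean of the two bounds is (\ref{rough}).

Let $\tilde\zeta_n$ be defined as $\zeta_n$, but with $P_N$ in place of $P$. For $s>0$ the indicator of $(s,\infty)$ is the sum of a function allowed in (\ref{r1}) and a function allowed in (\ref{rough}), with $\eta$ as small as we please. So the finite dimensional distributions of $\tilde\zeta_n$, and their covariances, converge to those of a centred Gaussian process $\zeta$.

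Interpolate $\tilde\zeta_n$ linearly between the points of $n^{-1}\mathbb Z$, and choose $q>64/\alpha$. By (\ref{rough}) and Kolmogorov's criterion, a H\"older seminorm of the interpolant on $[s,s+1]$ has $L^q$ norm at most $Ce^{-cs}$. Also $\tilde\zeta_n$ vanishes at $0$ and beyond $N$. So the interpolants are tight among the continuous functions vanishing at infinity, and their suprema are bounded in $L^q$. By monotonicity of the counting function and (\ref{dens}), the error of interpolation is at most $Cn^{-1/2}$ plus the largest increment between neighbouring points of $n^{-1}\mathbb Z$. This tends to zero in $L^q$. We have thus proved the convergence in (\ref{r2}) and (\ref{r3}) with $\tilde\zeta_n$ in place of $\zeta_n$.

To see that $\Var\zeta(s)>0$, take $n=N$. Let $S$ be the number of spacings greater than $s$, and put $Y=S-\av S_2$. Thus $Y=\Phi-\av\Phi_2$, where $\Phi$ counts those of $s_0,s_1$ which exceed $s$. Then $\Cov(S,\sum_jY_j)=N\av{Y^2}$, while $\Var\sum_jY_j\le CN$ by (\ref{infl}). Hence $\Var S\ge cN\av{Y^2}^2$. With probability bounded below we have $3s<\ell<C$ and $K<C$. In that case $g$ is bounded below on compact subsets of $(0,1)$, while $\Phi=2$ for $1/3<t<2/3$ and $\Phi=1$ for $t<s/C$. So $\av{Y^2}$ is bounded below, as required.

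It remains to replace $P_N$ by $P$, that is, to prove
\begin{equation}\label{cent}
\sup_s|P_N(s)-P(s)|=o(N^{-1/2}).
\end{equation}
Let $\gamma_0,\dots,\gamma_{N-1}$ be independent gamma variables of shape $\beta/2$, independent of the levels, and put $w_j=\gamma_j/\sum_k\gamma_k$. Define the smooth increasing function $\phi$ by
$$
\cot\pi\phi(x)=\sum_{j=0}^{N-1}w_j\cot\frac{\pi(x-x_j)}N,\qquad\phi(x_j)=j,
$$
so that $\phi'(x_j)=1/(Nw_j)$. Killip and Nenciu \cite{KN} proved that the measure with masses $w_j$ at the points $e^{2\pi ix_j/N}$ has independent, rotation invariant Verblunsky coefficients. Now $e^{2\pi i\phi(x)}$ is $z$ times the Schur function of this measure, evaluated at $z=e^{2\pi ix/N}$. Multiplying all the coefficients by a constant of modulus one multiplies the Schur function by that constant. So the law of the function $e^{2\pi i\phi}$ is unchanged on adding a constant to $\phi$, as well as by translation in $x$.

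Put $\psi_s=\phi(s)-\phi(0)$, so that $\av{\psi_s}=s$. Since $\phi(0)$ is uniform modulo one and independent of $\psi_s$,
\begin{equation}\label{EN}
E_N(s)=\av{(1-\psi_s)_+}.
\end{equation}
Let $Y(x)$ be a functional of $\phi(x+\cdot)-\phi(x)$. Average $Y(x)\phi'(x)$ over the circle and take $\phi$ as the variable of integration. The two invariances then give the first of the formulas
\begin{equation}\label{palm}
\av{Y(0)\phi'(0)}=\av{Y(x_0)},\qquad \av{Y(0)}=\av{Nw_0Y(x_0)},
\end{equation}
and the second follows on replacing $Y$ by $Y/\phi'$ (compare \cite{VV2}). For smooth $f$ with bounded derivatives and $0<s<N$, moving the left end point of the arc gives
$$
\frac d{ds}\av{f(\psi_s)}=\av{f'(\psi_s)\phi'(0)}=\av{f'(\psi)},\qquad\psi:=\phi(x_0+s).
$$
As in \cite{FW}, the effect of the derivative is to place a level at the end point. We now return to an average of the original kind. Integration by parts in $\gamma_0$ gives $\av{\gamma_0\,\partial Y/\partial\gamma_0}=\frac\beta2\av{(Nw_0-1)Y}$ for functions $Y$ of the $w_j$. Also, from the definition of $\phi$,
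$$
\gamma_0\frac{\partial\psi}{\partial\gamma_0}=-\frac{Nw_0}{\pi^2d(s)}\,\sin\pi\psi\,\sin\pi(\psi-s/N).
$$
Taking $Y=f'(\psi)$ and using (\ref{palm}), we arrive at the third differentiation formula
\begin{equation}\label{fp}
\frac d{ds}\av{f(\psi_s)}=\Big\langle f'(\psi_s)+\frac{\mu}{d(s)}\sin\pi\psi_s\,\sin\pi(\psi_s-s/N)\,f''(\psi_s)\Big\rangle,\qquad\mu=\frac2{\beta\pi^2}.
\end{equation}
For $N=\infty$ this is the forward equation of the diffusion of \cite{KS,VV}.

For finite $N$ the coefficient of $f''$ can be slightly negative. In terms of $\xi_s=\psi_s-s/2N$, the product of sines equals $\sin^2\pi\xi_s-\sin^2(\pi s/2N)$. We cancel the negative part by adding to $\xi_s$ an independent centred Gaussian variable of variance
$$
2\mu\int_0^s\frac{\sin^2(\pi r/2N)}{d(r)}\,dr\le\frac{Cs^2}{N^2},\qquad s\le N/2 .
$$
The sum $\hat\xi_s$ satisfies the forward equation of the diffusion
$$
dA_r=\Big(1-\frac1{2N}\Big)dr+\Big(\frac{2\mu}{d(r)}\Big)^{1/2}\sigma_r(A_r)\,dB_r,\qquad
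\sigma_r(x)=\av{\sin^2\pi\xi_r\mid\hat\xi_r=x}^{1/2}.
$$
By Minkowski's inequality $\|\sigma_r(\hat\xi_r)-|\sin\pi\hat\xi_r|\,\|_2\le Cr/N$.

A weakly continuous family of probability laws which solves a forward equation with bounded measurable coefficients is the family of marginals of a weak solution of the corresponding stochastic equation \cite[Theorem 2.6]{Fi}. So on an interval $[r_0,s]$ with $r_0>0$ we may take $A_r$ to have the law of $\hat\xi_r$. With the same Brownian motion solve
$$
dA^*_r=dr+(2\mu/r)^{1/2}|\sin\pi A^*_r|\,dB_r,\qquad A^*_{r_0}=0 .
$$
The law of $A^*$ does not depend on $N$. In the manner of Yamada and Watanabe \cite{YW}, apply It\^o's formula to $(G^2+\epsilon^2)^{1/2}$, where $G=A_r-A^*_r$ and $\epsilon=r/N$. Its second derivative in $G$ is at most $\min(\epsilon^{-1},\epsilon G^{-2})$. The squared difference of the two diffusion coefficients is at most
$$
\frac Cr\Big(G^2+\big(\sigma_r(A_r)-|\sin\pi A_r|\big)^2+\epsilon^4\Big).
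$$
So the mean drift is at most $C/N$, and $\av{|A_s-A^*_s|}\le C(r_0+s/N)$. By (\ref{EN}) the same bound holds for $|E_N(s)-\av{(1-A_s^*)_+}|$. Comparing with the limit $N\to\infty$ of this bound and letting $r_0\to0$, we get
$$
|E_N(s)-E(s)|\le Cs/N,\qquad s\le N/2 .
$$
Finally let $\epsilon_N$ be the larger of $1/N$ and the supremum in (\ref{dens}). For $s\le N/4$ apply Taylor's formula to $E_N-E$ on $[s,s+\tau]$, with $\tau=s(N\epsilon_N)^{-1/2}\le s$. This gives
$$
|P_N(s)-P(s)|\le\frac{Cs}{N\tau}+\frac{\tau\epsilon_N}s\le C\Big(\frac{\epsilon_N}N\Big)^{1/2}.
$$
For $s>N/4$ both $P_N$ and $P$ are exponentially small. This proves (\ref{cent}), and completes the derivation of (\ref{r2}) and (\ref{r3}).

We remark that $\int_0^\infty\tilde\zeta_n(s)\,ds=0$ when $n=N$, because the spacings sum to $N$. By the exponential factor in (\ref{rough}) this passes to the limit, so $\int_0^\infty\zeta(s)\,ds=0$. Hence for no $\beta$ is $\zeta$ the time-changed Brownian bridge which independent spacings would give, even when the sample is a vanishing fraction of the spectrum. We have not obtained a closed form for the covariance of $\zeta$. For $\beta=1,2$ the curve $P$ about which the fluctuations take place is the Painlev\'e expression $e^{-b(s)}$ of \cite{FW}.

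\end{document}
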